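\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{teo}[equation]{Theorem}
\newtheorem{defin}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prob}[equation]{Problem}
\newtheoremstyle{numbered}{\baselineskip}{\topsep}{}{0pt}{}{.}{5pt}{}
\theoremstyle{numbered}
\newtheorem{say}[equation]{}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rmax}{\operatorname{\widetilde{max}}}

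\begin{document}

\title{A Weyl law for the K\"ahler spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an ample line bundle on a projective manifold $X$ of dimension $n$ and let $\La_k$ be the supremum of the $k$-th eigenvalue of the Laplacian over the K\"ahler metrics in $c_1(L)$. We prove that $\La_k\sim c_n\,(k/c_1(L)^n)^{1/n}$, with $c_n$ depending only on $n$, whenever $X$ is ruled. This covers every projective manifold with a non-trivial Hamiltonian action. The lower bound holds for all $X$. We also prove that $\La_2=16\pi$ on the projective plane. Both results rest on the fact that $\La_k$ does not change if the volume form of the metric is replaced by an arbitrary volume form of the same mass.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,L)$ be a polarized manifold, that is a connected complex projective manifold of dimension $n$ with an ample line bundle, and put $V:=c_1(L)^n$. For a K\"ahler form $\om\in c_1(L)$ let $0=\la_0(\om)<\la_1(\om)\le\cdots$ be the eigenvalues of the Laplace--Beltrami operator. Set
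\begin{equation}
\La_k(X,L):=\sup_{\om\in c_1(L)}\la_k(\om).
\end{equation}
Following Medvedev \cite{Me} we call this sequence the \emph{K\"ahler spectrum}. For $n=1$ it is the conformal spectrum of Colbois and El Soufi \cite{CE}, divided by $V$. We write $H$ for the hyperplane bundle of $\PP^n$.

The number $\La_1$ was computed by Hersch \cite{He} for $\PP^1$, by Bourguignon, Li and Yau \cite{BLY} for $\PP^n$, by Arezzo, Ghigi and Loi \cite{AGL} for Grassmannians and by Biliotti and Ghigi \cite{BG1} for compact Hermitian symmetric spaces. In \cite{BG} Biliotti and Ghigi developed a stability theory for measures, aiming at eigenvalue estimates on all K\"ahler manifolds with a Hamiltonian action. We consider such estimates for the whole spectrum.

\begin{prob}\label{problem}
How large can $\la_k$ be in a K\"ahler class? In particular, does $\La_k(X,L)$ obey an asymptotic law as $k\to\infty$?
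\end{prob}

For one fixed metric Weyl's law reads $\la_k\sim 4\pi (n!)^{2/n}(k/V)^{1/n}$. Kokarev \cite{Ko2} proved that $\La_k\le Ck$, and Yuan \cite{Yu} recently obtained the correct order, $\La_k\le Ck^{1/n}$. On the sphere $\La_k(\PP^1,H)=8\pi k$. This is due to Nadirashvili \cite{Na} for $k=2$ (see also \cite{Pe}) and to Karpukhin, Nadirashvili, Penskoi and Polterovich \cite{KNPP} in general. In higher dimension the only exact values with $k\geq2$ that we are aware of are those of \cite{Me}, where the problem reduces to a curve factor of a product.

Recall that $X$ is \emph{ruled} if it is birational to $Y\times\PP^1$ for some variety $Y$. The main result is the following.

\begin{teo}\label{main}
For every $n\ge1$ there is a constant $c_n\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item If $(X,L)$ is a ruled polarized manifold of dimension $n$, then
\[
\lim_{k\to\infty}\La_k(X,L)\,(V/k)^{1/n}=c_n .
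\]
\item For every polarized manifold of dimension $n$ the lower limit of this sequence is at least $c_n$.
\item $\La_k(\PP^n,H)\le c_nk^{1/n}$ for every $k\geq1$.
\end{enumerate}
\end{teo}

A projective manifold is ruled as soon as it has a non-zero holomorphic vector field that vanishes somewhere \cite{Ma,Li}. So (1) applies to every projective manifold with a non-trivial Hamiltonian action by holomorphic isometries, which is the setting of \cite{BG}. Flag manifolds and toric manifolds are examples.

The second result is the analogue of Nadirashvili's theorem in dimension two. For comparison, $\La_1(\PP^2,H)=12\pi$.

\begin{teo}\label{second}
Every K\"ahler metric on $\PP^2$ in the class $c_1(H)$ satisfies
\[
\frac1{\la_2}+\frac1{\la_3}+\frac1{\la_4}>\frac3{16\pi}.
\]
In particular $\la_2<16\pi$. Both inequalities are optimal: $\La_2(\PP^2,H)=16\pi$.
\end{teo}

On $\PP^1$ the supremum is approached by $k$ round spheres of equal area. So one might expect $\La_k(\PP^n,H)$ to be given by $k$ equal Fubini--Study bubbles, that is to equal $4\pi(n+1)k^{1/n}$. This fails in both directions. For $n=k=2$ the true value is smaller, and it is approached by breaking the plane into two quadric cones. For large $k$ the true value is larger in every dimension $n\ge2$ (Proposition \ref{constant}).

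Two questions remain open. We do not determine $c_n$ for $n\geq 2$. For non-ruled $X$ we do not prove that the limit exists, but only that the lower and upper limits lie between $c_n$ and $4\pi(n+1)((n+1)!)^{1/n}$.

The gluing methods of conformal geometry meet two obstacles here. A bubble of definite volume cannot be inserted in a small ball \cite[Lemma 4.1]{Me}. Moreover, gluing K\"ahler potentials creates transition regions which have small volume but may carry many small eigenvalues. To deal with the latter we let the measure vary independently of the metric, as is customary on surfaces \cite{Ko1}. This relaxed problem is set up in Section \ref{sec:adm}. In Section \ref{sec:hyp} we prove that it has the same value as the original one (Theorem \ref{relax}). The proof is an induction on the dimension, using Donaldson's hypersurfaces \cite{Do} and the degeneration of $X$ to a cone.

In the relaxed problem the transition regions can be discarded. In Section \ref{sec:bub} this gives superadditivity inequalities, from which we obtain $c_n$ and the lower bound. Superadditivity is also the mechanism behind the Weyl law for the volume spectrum \cite{LMN}; see \cite{HPP} for a related problem on the conformal Laplacian. The gluing of potentials is modelled on K\"ahler packings \cite{MP,Ec,WN}.

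Section \ref{sec:ruled} contains the upper bound. We realize $X$ as one component of a degeneration of $\PP^n$ and fill the other components with nearly optimal bubbles. If $X$ did better than $c_n$, then so would $\PP^n$. In Section \ref{sec:app} we prove Theorem \ref{second} and estimate $c_n$.

\section{Admissible measures}\label{sec:adm}

\begin{say}
We set $dd^c:=\frac{i}{2\pi}\partial\db$. The Fubini--Study form $\om_{FS}=dd^c\log(1+|z|^2)$ lies in $c_1(H)$ and has eigenvalues $4\pi j(j+n)$, $j\ge0$. If $(U,\om)$ is a K\"ahler manifold of dimension $n$, possibly non-compact, put
\[
E(f)=E_\om(f):=\int_U|\nabla f|^2\,\om^n=2n\int_U i\partial f\wedge\db f\wedge\om^{n-1}.
\]
Let $\DD(U)$ be the space of real functions $f\in H^1_{loc}(U)$ with $E(f)<\infty$. In the next definition a \emph{measure} is a non-negative measure with a continuous, compactly supported density.
\end{say}

\begin{defin}
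A measure $\nu$ on $U$ is \emph{$k$-admissible} if $\int f^2d\nu\le E(f)$ on some subspace of $\DD(U)$ of codimension at most $k$. Set
\begin{gather*}
m_k(U,\om):=\sup\{\nu(U):\nu\text{ is $k$-admissible}\},\\
M_k(X,L):=\sup_{\om\in c_1(L)}m_k(X,\om).
\end{gather*}
\end{defin}

\begin{say}
Equivalently, $\nu$ is $k$-admissible if the quadratic form $E(f)-\int f^2d\nu$ is not negative definite on any subspace of dimension $k+1$. Thus $\la_k(\om)\om^n$ is $k$-admissible on $X$, and $M_k(X,L)\ge V\La_k(X,L)$.

A measure lying below a $k$-admissible one is $k$-admissible. The number $m_k$ is non-decreasing in $k$ and depends only on the Riemannian metric. It changes by a factor close to $1$ under a diffeomorphism whose bi-Lipschitz constant is close to $1$. We have $M_k(X,rL)=r^{n-1}M_k(X,L)$. Finally, if $U_i\subset U$ are finitely many disjoint open sets and $\om\ge t_i\om_i$ on $U_i$, where $t_i>0$ and $\om_i$ is K\"ahler, then
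\begin{equation}\label{add}
m_{\sum k_i}(U,\om)\ge\sum t_i^{n-1}m_{k_i}(U_i,\om_i).
\end{equation}
\end{say}

\begin{lemma}\label{basic}
Assume that $U$ is connected.
\begin{enumerate}
\item If $U_j$ are open sets increasing to $U$, then $m_k(U_j,\om)\to m_k(U,\om)$.
\item If $A\subset U$ is a proper analytic subset, then $m_k(U-A,\om)=m_k(U,\om)$.
\item If $U$ is compact, smooth positive volume forms suffice to compute $m_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu\ne0$ be $k$-admissible. On a connected smooth domain $\Omega\Subset U$ containing the support of $\nu$, the Poincar\'e inequality gives
\begin{equation}\label{poinc}
\|f\|^2_{H^1(\Omega)}\le C_\Omega\Big(\int_\Omega|\nabla f|^2\om^n+\int f^2d\nu\Big).
\end{equation}
Suppose that, for some $\tau<1$, the measure $\tau\nu$ fails to be $k$-admissible on infinitely many $U_j$. On each of them we find $k+1$ functions, orthonormal in $L^2(\nu)$, such that $E\le\tau$ on the unit sphere of their span. By \eqref{poinc} and Rellich's theorem a subsequence converges to functions in $\DD(U)$ with the same properties. This is a contradiction, and (1) follows.

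A closed set of zero $(2n-1)$-dimensional Hausdorff measure is removable for functions of finite energy. So $\DD(U-A)=\DD(U)$, and (2) follows by cutting off $\nu$ near $A$. If $U$ is compact, \eqref{poinc} shows that $(\nu+\eps\om^n)/(1+C\eps)$ is $k$-admissible. There is a smooth positive volume form between $\nu$ and $\nu+\eps\om^n$, whence (3).
\end{proof}

\begin{say}\label{balanced}
We will use the following facts from \cite[\S\S 3, 6, 7]{BG}. Let $W$ be a complex vector space and let $\mu$ be a probability measure on $\PP(W)$ that vanishes on every hyperplane. Then $\mu$ is stable, and its Kempf-Ness function is a strictly convex exhaustion of the space of Hermitian products on $W$ modulo scaling. The minimum point is the only product for which
\[
\int\Pi\,d\mu=\frac{\mathrm{id}}{\dim W},
\]
where $\Pi(x)$ is the orthogonal projection onto the line $x$. We call this product \emph{balanced}.

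The next estimate gives the finiteness of $c_n$. The order of growth is already in \cite{Yu}. The proof combines the test functions of \cite{BLY} with an averaging argument in the spirit of \cite{Kr}.
\end{say}

\begin{prop}\label{upper}
If $dL$ is very ample and $k<N:=h^0(X,dL)$, then $\La_k(X,L)\le4\pi nd\,N/(N-k)$. Consequently
\[
\limsup_{k\to\infty}\La_k(X,L)(V/k)^{1/n}\le4\pi(n+1)\big((n+1)!\big)^{1/n}.
\]
\end{prop}

\begin{proof}
Embed $X$ in $\PP^{N-1}$ and take the balanced product for $\mu:=\om^n/V$. Let $\varphi_j$ be an $L^2(\mu)$-orthonormal basis of eigenfunctions and set $A_j:=\int\varphi_j\Pi\,d\mu$. We have $\tr\Pi^2=1$ and $\tr(i\partial\Pi\wedge\db\Pi)=2\pi\om_{FS}$. Hence
\[
\sum|A_j|^2=1,\qquad\sum\la_j|A_j|^2=4\pi nd .
\]
The kernel $K(x,y):=\tr\Pi(x)\Pi(y)$ is symmetric and non-negative, with $\int K(x,y)d\mu(y)=1/N$. So $|A_j|^2=\iint K(x,y)\varphi_j(x)\varphi_j(y)\le1/N$. Therefore $4\pi nd\ge\la_k(1-k/N)$. For the last assertion take the least $d$ with $N\ge(n+1)k$ and use $N\sim Vd^n/n!$.
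\end{proof}

\section{Hypersurfaces and cones}\label{sec:hyp}

\begin{teo}\label{relax}
For every polarized manifold and every $k\geq1$,
\[
M_k(X,L)=V\La_k(X,L).
\]
\end{teo}

\begin{say}
We first transfer an admissible measure to a hypersurface of high degree. Then we recover metrics on $X$ from metrics on the hypersurface. Assume $n\ge2$ and fix a Hermitian metric on $L$ with curvature $\om>0$.

We use the K\"ahler case of Donaldson's theorem \cite{Do} (see also \cite[Theorem 5]{SD}). There is $\delta>0$ such that for all large $d$ there is a holomorphic section $s$ of $dL$ with
\begin{equation}\label{transverse}
|s|\le1,\qquad|s|+|\nabla s|\ge\delta,
\end{equation}
where the derivative is measured in the metric $d\cdot\om$. Let $D=D_d$ be the zero set of $s$. It is smooth and connected. Until the end of Lemma \ref{extension} all norms refer to the metric $d\cdot\om$, and constants do not depend on $d$.

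These metrics have uniformly bounded geometry. So \eqref{transverse} and the Cauchy estimates have the following consequences.
\begin{itemize}
\item Each point of $D$ is the centre of a coordinate polydisc of fixed radius, with uniform bounds on the metric, on which $s=we$. Here $w$ is the last coordinate and $e$ is a holomorphic frame with $|e|\asymp1$.
\item For some fixed $r>0$ the nearest point projection $\varpi:T_r\to D$ from the tube of radius $r$ is a disc bundle with uniformly bounded geometry, and $|s|\asymp\operatorname{dist}(\cdot,D)$ on $T_r$.
\item On every small ball of fixed radius, $\log|s|$ differs from a plurisubharmonic function by a bounded amount and its supremum is bounded above and below. Hence $\log|s|$ has bounded mean on such balls, and the Poincar\'e--Lelong formula gives $[D_d]/d\to\om$ as currents.
\end{itemize}
\end{say}

\begin{lemma}\label{extension}
There are $r',C>0$ such that for every smooth real function $f$ on $D$ there is a smooth real function $F$ on $X$ with
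\[
\|F\|_X\le C\|f\|_D,\qquad
\|\nabla F\|_X+\|F-f\circ\varpi\|_{T_{r'}}\le C\|\nabla f\|_D,
\]
the norms being $L^2$ norms.
\end{lemma}

\begin{proof}
Set $u:=f\circ\varpi$. Let $\chi$ be a cut-off function supported in $T_r$, equal to $1$ on $T_{r/2}$ and with bounded gradient. Then $\alpha:=u\,\db\chi/s$ is a smooth $(0,1)$-form with values in $-dL$, and $\db\alpha=\db u\wedge\db\chi/s$. So $\|\alpha\|\le C\|f\|$ and $\|\db\alpha\|\le C\|\nabla f\|$.

By the Akizuki--Nakano identity the $\db$-Laplacian on $(0,q)$-forms with values in $-dL$ is at least $2\pi(n-q)$. Since $n\ge2$, this is positive for $q=0,1$. Hence $\alpha=\db g+\beta$ with $\db^*\beta=0$ and
\[
\|g\|\le C\|\alpha\|\leq C\|f\|,\qquad\|\beta\|\le C\|\db\alpha\|\le C\|\nabla f\|.
\]
Set $F:=\chi u-sg$. Then $\|F\|\le C\|f\|$ and $\db F=\chi\db u+s\beta$. On a compact K\"ahler manifold $\|\partial F\|=\|\db F\|$, so $\|\nabla F\|\le C\|\nabla f\|$.

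On $T_{r/2}$ put $v:=u-F=sg$. There $\db g=-\beta$. Let $Q\subset T_{r/2}$ be a polydisc of fixed radius as above. On $Q$ we have $v=w\gamma$, with $\gamma$ smooth and $|\db\gamma|\le C|\beta|$. Let $\psi(w)$ be a cut-off function equal to $1$ near $w=0$. Integrating with respect to Lebesgue measure,
\[
\int_Qv\,\frac{\psi_{\bar w}}{w}=\int_Q\gamma\,\psi_{\bar w}=-\int_Q\gamma_{\bar w}\,\psi .
\]
The weight $\psi_{\bar w}/w$ is bounded and its integral over the $w$-disc is $-\pi$. So the Poincar\'e inequality gives $\|v\|_Q\le C(\|\nabla v\|_Q+\|\beta\|_Q)$. Such polydiscs cover a tube $T_{r'}$ with bounded overlap. Summing, $\|v\|_{T_{r'}}\le C\|\nabla f\|$. Finally replace $F$ by its real part.
\end{proof}

\begin{prop}\label{down}
$\displaystyle\liminf_{d\to\infty}\frac{n}{(n-1)d}\,m_k(D_d,\om)\ge m_k(X,\om)$.
\end{prop}

\begin{proof}
We return to the metric $\om$. On $D_d$ consider the measure $\sigma_d:=\om^{n-1}/d$ and the normalized energy
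\[
E_d(f):=\frac{2n}{d}\int_{D_d}i\partial f\wedge\db f\wedge\om^{n-2}=\frac n{(n-1)d}E_{\om|D_d}(f).
\]
Since $[D_d]/d\to\om$, we have $\sigma_d\to\om^n$ weakly and $E_d(G)\to E(G)$ for $G\in C^\infty(X)$.

Let $f_d\in C^\infty(D_d)$ have bounded $E_d(f_d)$ and bounded $L^2(\sigma_d)$ norm, and let $F_d$ be given by Lemma \ref{extension}. After rescaling, the lemma says that $F_d$ is bounded in $H^1(X,\om)$ and that $F_d-f_d\circ\varpi$ has $L^2(\om^n)$ norm $O(d^{-1/2})$ on the tube. Pass to a subsequence such that $F_d\to F$ in $L^2$, with $F\in H^1(X)$. For smooth $G$ we have $G-G\circ\varpi=O(d^{-1/2})$ on the tube. Hence
\begin{equation}\label{strong}
\limsup\|f_d-G\|_{L^2(\sigma_d)}\le C\|F-G\|_{L^2(X)} .
\end{equation}
So in computing limits of integrals over $D_d$ we may replace $f_d$ by smooth approximations of $F$. It follows that $\int f_d^2\varrho\,d\sigma_d\to\int F^2\varrho\,\om^n$ for continuous $\varrho$. It also follows that, for smooth $G$,
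\[
E_d(f_d,G)=-\frac{2n}d\int_{D_d}f_d\,i\partial\db G\wedge\om^{n-2}\longrightarrow-2n\int_XF\,i\partial\db G\wedge\om^{n-1}=E(F,G).
\]
Now $E_d(f_d)\ge2E_d(f_d,G)-E_d(G)$. Letting $d\to\infty$ and then $G\to F$ in $H^1$ we get $\liminf E_d(f_d)\ge E(F)$.

Let $\nu=\varrho\,\om^n$ be smooth, positive and $k$-admissible, and let $\tau<1$. Suppose that for infinitely many $d$ the $k$-th eigenvalue of $E_d$ with respect to $\varrho\sigma_d$ is less than $\tau$. Apply the above to the first $k+1$ eigenfunctions and their linear combinations. The limits are orthonormal in $L^2(\nu)$, and $E\le\tau$ on the unit sphere of their span. This contradicts admissibility. Thus $\frac{(n-1)d}{n}\tau\varrho\sigma_d$ is $k$-admissible on $D_d$ for large $d$. Since $\int\varrho\,d\sigma_d\to\nu(X)$, Lemma \ref{basic}(3) concludes the proof.
\end{proof}

\begin{say}
Two standard facts are needed below. First, if $Y$ is a complex submanifold of a compact K\"ahler manifold, every K\"ahler form on $Y$ in the restriction of a K\"ahler class extends to a K\"ahler form in that class \cite[Prop.~2.1]{CGZ}. The second is Hardy's inequality: if $a\ge0$ and $g(1/2)=0$, then
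\begin{equation}\label{hardy}
\int_0^{1/2}p^ag^2\,dp\le4\int_0^{1/2}p^{a+2}(g')^2\,dp .
\end{equation}
\end{say}

\begin{prop}\label{up}
If $n\ge2$ and $D\in|dL|$ is smooth, then
\[
\frac1{\La_k(X,L)}\le\frac{n-1}{n\,\La_k(D,L)}+\frac{C_n}{d},
\]
where $C_n$ depends only on $n$.
\end{prop}

\begin{proof}
Fix a K\"ahler form $\eta\in c_1(L|_D)$ and set $\la:=\la_k(D,\eta)$. Extend $\eta$ to a K\"ahler form on $X$ and give $L$ a metric with curvature $\eta$. Let $s$ be a section defining $D$. For $t>0$ put
\[
\rho:=\log\frac{|s|^2}{t^2},\qquad p:=\frac1{1+e^\rho},\qquad\om_t:=\eta-\frac1d\,dd^c\log p .
\]
The function $p$ is smooth and positive on $X$. Away from $D$
\begin{equation}\label{cone}
\om_t=p\,\eta+\frac{p(1-p)}{2\pi d}\,i\partial\rho\wedge\db\rho .
\end{equation}
Along $D$ also $\om_t\geq\eta$, so $\om_t$ is a K\"ahler form in $c_1(L)$.

\emph{Step 1: no mass escapes to $p=0$.} By \eqref{cone} we have $\tr_{\om_t}\eta\ge(n-1)/p$ and $|\nabla\log p|^2\le4\pi d/p$ in the metric $\om_t$. Moreover $\operatorname{div}\nabla\log p=4\pi d(\tr_{\om_t}\eta-n)$. Multiply this identity by $f^2$ and integrate by parts:
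\[
4\pi d\int f^2\Big(\frac{n-1}p-n\Big)\om_t^n\le2\Big(4\pi d\int\frac{f^2}p\,\om_t^n\Big)^{1/2}E_{\om_t}(f)^{1/2}.
\]
Hence, with $C$ independent of $t$ and $\eps$,
\begin{equation}\label{tight}
\int_{\{p<\eps\}}f^2\om_t^n\le C\eps\Big(E_{\om_t}(f)+\int f^2\om_t^n\Big).
\end{equation}

\emph{Step 2: the limit.} Let $N$ be the total space of the normal bundle $dL|_D$. On $N$ let $\rho$ be the logarithm of the squared norm, and define $p$ and a K\"ahler form $\om_0$ by the formulas above, with $\eta$ pulled back from $D$. Identify a neighbourhood of $D$ with a neighbourhood of the zero section, by a map whose differential along $D$ is complex linear and induces the identity of $N$. After dilating the fibres by $1/t$, the metric of $\om_t$ converges smoothly on compact sets to that of $\om_0$ as $t\to0$. This is seen in local coordinates where $s=w$, by the substitution $w\mapsto tw$.

We have $\la_k(\om_t)\le\La_k(X,L)<\infty$. By Rellich's theorem and \eqref{tight}, the first $k+1$ eigenfunctions of $\om_t$ subconverge to orthonormal functions in $L^2(N,\om_0^n)$. On the unit sphere of their span $E_{\om_0}\le\La_k(X,L)$.

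\emph{Step 3: the estimate on $N$.} Let $\theta$ be the angle in the fibres and $\nabla^h$ the horizontal gradient of the Chern connection, measured with $\eta$. Put $dv:=\frac nd\,\eta^{n-1}dp\,\frac{d\theta}{2\pi}$. Then $\om_0^n=p^{n-1}dv$ and $E_{\om_0}=E^h+E^v$, where
\begin{gather*}
E^h(f)=\int p^{n-2}|\nabla^hf|^2dv,\\
E^v(f)=d\int p^{n-1}\Big(4\pi p(1-p)f_p^2+\frac{\pi f_\theta^2}{p(1-p)}\Big)dv .
\end{gather*}
Let $f_0$ be the mean of $f$ in $\theta$, and set $\bar f:=(n-1)\int_0^1f_0\,p^{n-2}dp$. This is a function on $D$. Applying \eqref{hardy} on both halves of $[0,1]$ to $f_0-f_0|_{p=1/2}$ gives
\[
\int_0^1p^{n-2}(f_0-\bar f)^2dp\le C_n\int_0^1p^n(1-p)(\partial_pf_0)^2dp .
\]
Together with Wirtinger's inequality for $f-f_0$, this yields $\|f-\bar f\|^2\le C_nE^v(f)/d$ in $L^2(\om_0^n)$. Parallel transport preserves $p$ and $d\theta$, so by Jensen's inequality
\[
E^h(f)\ge\frac{n}{(n-1)d}\int_D|\nabla\bar f|^2\eta^{n-1},\qquad\text{while}\qquad\|\bar f\|^2=\frac1d\int_D\bar f^2\eta^{n-1}.
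\]
If $\bar f$ is orthogonal to the first $k$ eigenfunctions of $(D,\eta)$, then $\|\bar f\|^2\le\frac{n-1}{n\la}E^h(f)$. By the Cauchy--Schwarz inequality
\[
\|f\|^2\le\Big(\frac{n-1}{n\la}+\frac{C_n}d\Big)E_{\om_0}(f).
\]
Some unit vector in the span found in Step 2 satisfies these $k$ orthogonality conditions. Taking the supremum over $\eta$ ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relax}]
We have to show that $m_k(X,\om)\le V\La_k(X,L)$. If $n=1$, then $E$ does not depend on $\om$. A smooth positive volume form equals $t\om'$ for some $\om'\in c_1(L)$, and it is $k$-admissible exactly when $t\le\la_k(\om')$. So Lemma \ref{basic}(3) gives the result.

Let $n\ge2$. By induction $m_k(D_d,\om)\le dV\La_k(D_d,L)$. Proposition \ref{down} then gives
\[
\liminf_{d\to\infty}\frac n{n-1}\La_k(D_d,L)\ge\frac{m_k(X,\om)}V .
\]
Now let $d\to\infty$ in Proposition \ref{up}.
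\end{proof}

\section{Bubbles}\label{sec:bub}

\begin{say}
We write $\rmax$ for a regularized maximum \cite[I.5.18]{De}. It preserves smoothness and strict plurisubharmonicity, and it commutes with adding the same function to all the arguments. It ignores any argument that is smaller than the largest one by more than $1$.

Let $\T:=(\C^*)^n\subset\PP^n$ and $x:=(\log|z_1|^2,\ldots,\log|z_n|^2)$. Let $\Delta\subset\R^n$ be the standard simplex. For a polytope $P$ set $h_P(x):=\max_{y\in P}\langle x,y\rangle$.
\end{say}

\begin{lemma}\label{toric}
Let $P_1,\ldots,P_r\subset d\Delta$ be distinct closed chambers of a finite arrangement of affine hyperplanes. Let $\psi_i$ be smooth strictly plurisubharmonic functions on $\T$ with $\psi_i\le h_{P_i}(x)+C$. Then
\[
M_{\sum k_i}(\PP^n,dH)\ge\sum m_{k_i}(\T,dd^c\psi_i).
\]
\end{lemma}

\begin{proof}
Let $q$ be the sum of the distances from the hyperplanes. It is convex, and on $P_i$ it equals an affine function $\ell_i(y)=\langle a_i,y\rangle-b_i$. For $i\ne j$ we have $\ell_i<\ell_j$ in the interior of $P_j$.

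Choose interior points $y_i\in P_i$ and set $\psi_i^\eps:=(1-\eps)\psi_i+\eps\langle y_i,x\rangle$. Then $\psi_i^\eps\le h_{Q_i}+C$, where $Q_i:=(1-\eps)P_i+\eps y_i$ lies in the interior of $P_i$. Fix an open set $U\Subset\T$. For $R>0$ put
\[
u_i(z):=\psi_i^\eps(e^{-Ra_i/2}z)+Rb_i,\qquad U_i:=e^{Ra_i/2}U,
\]
where the products are taken coordinatewise. On $U_i$ we have $x=Ra_i+O(1)$, so
\[
u_i=Rb_i+O(1),\qquad u_j\le Rb_i+R\max_{Q_j}(\ell_i-\ell_j)+O(1).
\]
Fix $R$ so large that $u_i>u_j+1$ on $U_i$ whenever $j\neq i$. In particular the $U_i$ are disjoint. Next choose $A$ so large that $u_0:=d\log(1+|z|^2)-A$ is less than $u_i-1$ on each $U_i$.

Since $Q_i$ lies in the interior of $d\Delta$, we have $u_i-u_0\to-\infty$ at the boundary of $\T$. Hence $dd^c\rmax(u_0,\ldots,u_r)$ extends to a K\"ahler form in $c_1(dH)$. With this form $U_i$ is isometric to $(U,(1-\eps)dd^c\psi_i)$. Apply \eqref{add}, let $U$ exhaust $\T$ using Lemma \ref{basic}(1), and let $\eps\to0$.
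\end{proof}

\begin{prop}\label{cn}
The number $c_n:=\sup_{k\geq1}k^{-1/n}M_k(\PP^n,H)$ is finite, and it equals $\lim_{k\to\infty}k^{-1/n}M_k(\PP^n,H)$.
\end{prop}

\begin{proof}
Finiteness follows from Theorem \ref{relax} and Proposition \ref{upper}. Let $\eta\in c_1(H)$ be K\"ahler and let $\Psi$ be a logarithmically homogeneous potential for it on $\C^{n+1}-\{0\}$. The hyperplanes $y_i+\cdots+y_j\in\mathbb Z$, $i\le j$, cut $d\Delta$ into $d^n$ unimodular lattice simplices. To the simplex with vertices $v_0,\ldots,v_n$ attach the function $\psi:=\Psi(z^{v_0},\ldots,z^{v_n})$. It has the growth required in Lemma \ref{toric}, and $(\T,dd^c\psi)$ is isometric to $(\T,\eta)$.

By Lemmas \ref{toric} and \ref{basic}(2) we get $M_{d^nk}(\PP^n,dH)\ge d^nM_k(\PP^n,H)$, that is
\[
M_{d^nk}(\PP^n,H)\ge d\,M_k(\PP^n,H).
\]
Thus $M_l(\PP^n,H)\ge\lfloor(l/k)^{1/n}\rfloor M_k(\PP^n,H)$ for all $l$. Let $l\to\infty$ and take the supremum over $k$.
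\end{proof}

\begin{say}
Let $B(a):=\{z\in\C^n:|z|^2\le a\}$, so that $\int_{B(a)}(dd^c|z|^2)^n=a^n$. A \emph{packing} of a K\"ahler manifold $(U,\om)$ is a finite family of disjoint, holomorphically embedded balls $B(a_j)$ on which $\om>dd^c|z|^2$. Its \emph{volume} is $\sum a_j^n$. Small coordinate balls can be chosen almost isometric to Euclidean ones. So by Vitali's covering theorem, if $\int_U\om^n<\infty$, there are packings by arbitrarily small balls with volume arbitrarily close to $\int_U\om^n$.
\end{say}

\begin{lemma}\label{balls}
Let $\om\in c_1(L)$, let $\{B(a_j)\}$ be a packing of $(X,\om)$ of volume $V''$, and let $U\subset X$ be an open set, possibly empty, that misses the balls. Then for all $k\ge0$ and $l\geq1$
\[
M_{k+l}(X,L)\ge m_k(U,\om)+(c_n-\eps_l)\,l^{1/n}(V'')^{1-1/n},
\]
where $\eps_l\to0$ as $l\to\infty$, and $\eps_l$ depends only on $n$, $l$ and the numbers $a_j$.
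\end{lemma}

\begin{proof}
Consider one ball $B(a)$ and fix $0<b<b'<a$. Choose a smooth function $\chi$ on $\R$ with $\chi'>b'$, $\chi''>0$ and $\chi(x)=e^x$ near $\log a$. Then $u_0:=\chi(\log|z|^2)$ is strictly plurisubharmonic away from $0$. It equals $|z|^2$ near $\partial B(a)$, and $u_0\le b'\log|z|^2+C$ on $B(a)$.

Let $\eta\in c_1(H)$ be a K\"ahler form on $\PP^n$, with potential $\psi=\log(1+|z|^2)+O(1)$ on $\C^n$. Put
\[
u_\delta(z):=b\,\psi(z/\delta)+b\log\delta^2-A=b\log(\delta^2+|z|^2)-A+O(1).
\]
Choose $A$ so that $u_\delta<u_0-1$ near $\partial B(a)$ for all $\delta<1$. Given $R$, for small $\delta$ we have $u_\delta>u_0+1$ on $\{|z|<\delta R\}$, because $b<b'$. The form
\[
\om':=\om+dd^c\big(\rmax(u_0,u_\delta)-|z|^2\big)
\]
is K\"ahler and agrees with $\om$ near $\partial B(a)$. On $\{|z|<\delta R\}$ it dominates a copy of $(\{|z|<R\},b\eta)$.

Do this in each ball, with its own $\eta$. Apply \eqref{add} and Lemma \ref{basic}, and let $R\to\infty$ and $b\to a$. The result is
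\[
M_{k+\sum l_j}(X,L)\ge m_k(U,\om)+\sum a_j^{n-1}M_{l_j}(\PP^n,H).
\]
Now take $l_j:=\lfloor la_j^n/V''\rfloor$ and use Proposition \ref{cn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (2) and (3)]
Part (3) follows from the definition of $c_n$ and Theorem \ref{relax}. Lemma \ref{balls} with $U=\emptyset$ and $V''\to V$ gives $\liminf l^{-1/n}M_l(X,L)\ge c_nV^{1-1/n}$. By Theorem \ref{relax} this is part (2).
\end{proof}

\section{Ruled manifolds}\label{sec:ruled}

\begin{say}
Let $X$ be ruled. The quantity $\La_k(X,L)V^{1/n}$ does not change if $L$ is replaced by a multiple. So we assume that $L$ is very ample, and we embed $X$ in $\PP^N$ by a basis $s_0,\ldots,s_N$ of $H^0(X,L)$.
\end{say}

\begin{lemma}\label{degeneration}
There are an integer $m$ with $m^n>V$, a linear space $\PP^{N'}\supset\PP^N$, a normal variety $\ZZ$ and a finite morphism $(\iota,t):\ZZ\to\PP^{N'}\times\C$ with the following properties.
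\begin{enumerate}
\item For $t\ne0$ the fibre $\ZZ_t$ is $\PP^n$, and $\iota$ embeds it with $\iota^*\OO(1)=mH$.
\item $\ZZ_0=Z_0+\sum_{i\ge1}e_iZ_i$, where the $Z_i$ are distinct prime divisors and $\iota$ maps $Z_0$ isomorphically onto $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $X$ birational to $Y\times\PP^1$, and we may take for $Y$ an irreducible hypersurface $\{g=0\}\subset\C^n$. Blow up $\{g=t=0\}$ in $\C^n\times\C$ and let $v$ be the order of vanishing along the exceptional divisor. This valuation of $\C(z,t)$ has $v(t)=1$, and its residue field is $\C(Y)(g/t)\cong\C(X)$.

Lift the functions $s_j/s_0$ to the valuation ring and write the lifts as $F_j/F_0$, with polynomials $F_0,\ldots,F_N\in\C[z,t]$. Take $m$ with $m^n>V$ and at least as large as their degrees in $z$. Fix an integer $A>v(F_0)$. The polynomials $F_j$ and $t^Az^\gamma$, $|\gamma|\le m$, define an embedding of $\PP^n\times\C^*$ into $\PP^{N'}\times\C^*$ over $\C^*$. Let $\ZZ$ be the normalization of the closure of the image in $\PP^{N'}\times\C$. Then (1) holds.

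The residue of $F_j/F_0$ is $s_j/s_0$ and the residue of $t^Az^\gamma/F_0$ is $0$. So the centre $Z_0$ of $v$ on $\ZZ$ maps onto $X\times\{0\}$, and it is therefore a divisor. Since $\ZZ$ is normal, $v$ is the order of vanishing along $Z_0$. Hence $Z_0$ has multiplicity one in $\ZZ_0$, and $Z_0\to X$ is finite and birational. As $X$ is smooth, this map is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (1)]
Set $\LL:=\iota^*\OO(1)$ and let $\Phi$ be the pull-back of the Fubini--Study weight. The degree of $\LL$ on the fibres is constant, so
\[
V':=m^n-V=\sum_{i\ge1}e_i\int_{Z_i}(dd^c\Phi)^n .
\]

\emph{Packing the other components.} Let $i\geq1$. Near a general point of $Z_i$ the variety $\ZZ$ is smooth, $dd^c\Phi$ is K\"ahler on $Z_i$, and $t=w^{e_i}$ for a local coordinate $w$. Pack the Zariski open set of such points by small balls, each contained in one of these charts. For small $t\neq 0$ each ball gives $e_i$ disjoint balls of the same size in $(\ZZ_t,dd^c\Phi)$, one for each solution of $w^{e_i}=t$. So for all small $t\ne0$ we get a packing of $\ZZ_t$ whose sizes $a_j$ do not depend on $t$. Its volume $V''\le V'$ can be taken as close to $V'$ as we wish. We fix this packing before choosing $k$.

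\emph{Inserting a metric on $X$.} Since $\LL$ is relatively ample, there are $r\geq1$ and a section $G$ of $r\LL$ that vanishes on $Z_i$ for all $i\ge1$, but not identically on $Z_0$. Let $X^\circ\subset Z_0\cong X$ be the Zariski open set where $\ZZ$ is smooth, $t$ is a submersion and $G\ne0$.

Let $\om\in c_1(L)$ be any K\"ahler form. Extend it to a K\"ahler form in $c_1(\OO(1))$ on $\PP^{N'}$, and let $\Psi$ be the pull-back to $\ZZ$ of a weight for the extension. Fix an open set $U\Subset X^\circ$ and $0<\eps<1$, and set
\[
\Psi_\eps:=(1-\eps)\Psi+\frac\eps r\log|G|^2,\qquad\phi:=\rmax(\Psi_\eps,\Phi-A),
\]
with $A$ so large that $\Psi_\eps>\Phi-A+1$ near $\overline U$. For $t\ne0$ the restriction $\om_t$ of $dd^c\phi$ to $\ZZ_t=\PP^n$ is a K\"ahler form in $c_1(mH)$.

Near $\bigcup_{i\ge1}Z_i$ we have $\phi=\Phi-A$. So for small $t$ our balls form a packing of $(\ZZ_t,\om_t)$. Near $\overline U$ we have $dd^c\phi=(1-\eps)dd^c\Psi$, and $t$ is a submersion. So $\ZZ_t$ contains an open set $U_t$, disjoint from the balls, whose metric converges uniformly to that of $(U,(1-\eps)\om)$ as $t\to0$.

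Apply Lemma \ref{balls} to $(\ZZ_t,\om_t)$ and $U_t$. Let $t\to0$, then $\eps\to0$, and then let $U$ exhaust $X^\circ$, using Lemma \ref{basic}. Finally take the supremum over $\om$. The error $\eps_l$ depends on none of these choices, so for all $k$ and $l$
\begin{equation}\label{key}
M_{k+l}(\PP^n,mH)\ge M_k(X,L)+(c_n-\eps_l)\,l^{1/n}(V'')^{1-1/n}.
\end{equation}

\emph{Conclusion.} Take $l:=\lfloor kV'/V\rfloor$, so that $k+l\le km^n/V$. By the definition of $c_n$ the left hand side of \eqref{key} is at most $c_nm^n(k/V)^{1/n}$. The last term is at least $(c_n-o(1))V''(k/V)^{1/n}$ as $k\to\infty$. Therefore
\[
\limsup_{k\to\infty}M_k(X,L)(V/k)^{1/n}\le c_n(m^n-V'').
\]
As $V''\to V'$ the right hand side tends to $c_nV$. Since $M_k\ge V\La_k$, this and part (2) complete the proof.
\end{proof}

\section{Applications}\label{sec:app}

\begin{say}
We begin with Theorem \ref{second}. For the upper bound we apply Hersch's construction to the projection from a point of $\PP^2$. The point is chosen by means of an obstruction in the Chern classes.
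\end{say}

\begin{proof}[Proof of the inequality in Theorem \ref{second}]
Let $Q$ be the quotient bundle on $\PP^2$, with fibres $Q_a=\C^3/a$. Let $\varpi_a:\PP^2-\{a\}\to\PP(Q_a)$ be the projection. The probability measure $(\varpi_a)_*\om^2$ has no atoms, so it determines a balanced product on $Q_a$, up to scale (see \ref{balanced}). In a local trivialization of $Q$ the measure depends continuously on $a$. Hence so does its Kempf-Ness function, and so does the minimum point of this strictly convex exhaustion.

Let $\Pi_a(x)$ be the orthogonal projection of $Q_a$ onto the line $\varpi_a(x)$, and let $\varphi_1$ be an eigenfunction for $\la_1$. Then
\[
A(a):=\int_{\PP^2}\varphi_1\big(\Pi_a-\tfrac12\mathrm{id}\big)\om^2
\]
is a continuous section of $\operatorname{End}Q$, traceless and self-adjoint at each point. If it had no zeros, its eigenlines would split $Q$ into two topological line bundles. But $c(Q)=1+h+h^2$ with $h=c_1(H)$, and there are no integers with sum $1$ and product $1$. So $A(a)=0$ for some $a$.

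Use the balanced product to identify $\PP(Q_a)$ with the unit sphere in $\R^3$. Let $f_1,f_2,f_3$ be the coordinate functions composed with $\varpi_a$. They are bounded and their gradients are $O(1/\operatorname{dist}(\cdot,a))$, so they lie in $H^1(\PP^2)$. They are orthogonal to $1$ and to $\varphi_1$, and $\sum f_j^2=1$.

The fibres of $\varpi_a$ are lines, which have area $1$. A coordinate function on the sphere has Dirichlet integral $8\pi/3$. So Fubini's theorem gives $E(f_i,f_j)=\frac{16\pi}3\delta_{ij}$. By the variational principle for sums of reciprocal eigenvalues,
\[
\frac1{\la_2}+\frac1{\la_3}+\frac1{\la_4}\ge\sum_j\frac{\int f_j^2\om^2}{E(f_j)}=\frac3{16\pi}.
\]
Equality would force the $f_j$ to be linear combinations of eigenfunctions. This is impossible, since they do not extend continuously to $a$.
\end{proof}

\begin{proof}[Proof that $\La_2(\PP^2,H)\ge16\pi$]
The line $y_1=y_2$ cuts $\Delta$ into two triangles, each of which is the polytope of a quadric cone. One of them is $P$, with vertices $(0,0)$, $(1,0)$, $(\frac12,\frac12)$. Set
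\[
\psi:=\tfrac1{16}\log\big((1+|z_1|^2)^{16}+|z_1z_2|^{16}\big)\le h_P(x)+C .
\]
For the other triangle exchange $z_1$ and $z_2$. By Lemma \ref{toric} and Theorem \ref{relax} it is enough to prove that $m_1(\T,dd^c\psi)\ge8\pi$.

Use $(z_1,z_1z_2)$ as coordinates on the total space of $\OO_{\PP^1}(2)$. Then $\T$ is Zariski open in the complement $U$ of the zero section, so by Lemma \ref{basic}(2) we may work on $U$. Put
\[
\rho:=\log\frac{|z_1z_2|^2}{(1+|z_1|^2)^2},\qquad p:=\frac{e^{8\rho}}{1+e^{8\rho}},\qquad p':=\frac{dp}{d\rho}=8p(1-p).
\]
Then $U=\R\times S$, where $S$ is the unit circle bundle. Let $\theta$ be the angle in the fibres and $dS$ the invariant probability measure on $S$. We have
\begin{gather*}
dd^c\psi=(1-p)\om_{FS}+\frac{p'}{4\pi}\,i\partial\rho\wedge\db\rho,\\
E(f)=\int\Big(p'|\nabla^hf|^2+2\pi(1-p)\big(4|f_\rho|^2+|f_\theta|^2\big)\Big)d\rho\,dS,
\end{gather*}
where $\nabla^h$ is measured with the form $\om_{FS}$ of $\PP^1$. We claim that
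\begin{equation}\label{quadric}
E(f)\ge8\pi\int|f|^2p'\,d\rho\,dS
\end{equation}
for all $f\in\DD(U)$ with mean zero on $\{0\}\times S$. Cutting off the measure $8\pi p'd\rho\,dS$, which has mass $8\pi$, then finishes the proof. Both sides of \eqref{quadric} are diagonal for the following decomposition.

Suppose first that $f_\theta=ijf$ with $j\ne0$. For fixed $\rho$, $f$ is a section of $\OO(-2j)$, so the Bochner--Kodaira identity gives $\int_S|\nabla^hf|^2\ge4\pi|j|\int_S|f|^2$. Moreover $4|f_\rho|^2+j^2|f|^2\ge2|j|\,\partial_\rho|f|^2$. Finiteness of $E(f)$ implies that $\int_S|f|^2\to0$ along a sequence $\rho\to-\infty$, and the boundary term at $+\infty$ is non-negative. So integration by parts bounds the vertical part of $E(f)$ below by $4\pi|j|\int|f|^2p'$. The sum of the two bounds gives \eqref{quadric}.

If $f_\theta=0$ and $f$ has mean zero on $S$ for each $\rho$, then \eqref{quadric} follows from $\la_1(\PP^1,\om_{FS})=8\pi$.

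Finally, if $f$ depends only on $p$, then $f(1/2)=0$. Apply \eqref{hardy} with $a=0$ on both halves of $[0,1]$. Since $\min(p,1-p)^2\le2p(1-p)^2$, we get
\[
8\pi\int_0^1f^2dp\le64\pi\int_0^1p(1-p)^2f_p^2\,dp=E(f).\qedhere
\]
\end{proof}

\begin{say}
We now turn to the constant. By \cite{KNPP}, $c_1=8\pi$. In higher dimension $c_n$ exceeds both the constant in Weyl's law and the value given by Fubini--Study bubbles.
\end{say}

\begin{prop}\label{constant}
For $n\ge2$,
\[
4\pi\max\big\{(n!)^{2/n},\,n+1\big\}<c_n\le4\pi(n+1)\big((n+1)!\big)^{1/n}.
\]
Moreover $c_2\ge8\sqrt3\,\pi$.
\end{prop}

\begin{proof}
The upper bound is Proposition \ref{upper}. For the Fubini--Study metric $\la_k=4\pi j(j+n)$ when $k=\binom{n+j-1}{n}^2$. If $j>(n-1)^2/4$, then
\[
j(j+n)>\Big(j+\frac{n-1}2\Big)^2\ge\big(j(j+1)\cdots(j+n-1)\big)^{2/n}=(n!)^{2/n}k^{1/n}.
\]
So $c_n>4\pi(n!)^{2/n}$ by Theorem \ref{main}(3). Since $(n!)^2>(n+1)^n$ for $n\ge5$, it remains to treat $n=2,3,4$.

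Let $P\subset\R^2$ be the triangle with vertices $v_0=(-1,-1)$, $v_1=(1,0)$, $v_2=(0,1)$. Set
\[
\psi:=\tfrac32\log\sum_ie^{\frac23\langle v_i,x\rangle},\qquad\om:=dd^c\psi .
\]
Then $\psi\le h_P+C$ and $\int_\T\om^2=3$. Locally $\om$ is $3/2$ times the pull-back of $\om_{FS}$ by the multivalued map $W_i=z^{2v_i/3}$. We claim that on $\DD(\T)$
\begin{equation}\label{cubic}
E(f)\ge8\pi\int(f-\bar f)^2\om^2,
\end{equation}
where $\bar f$ is the mean of $f$.

We expand $f$ in characters of the compact torus. For invariant functions the Rayleigh quotient is $2/3$ times the one on $\PP^2$, and \eqref{cubic} follows from $\la_1(\om_{FS})=12\pi$. Write a non-zero character as $\sum a_iv_i$ with $\sum a_i=0$, and let $a_i^\pm$ be the positive and negative parts of $a_i$. The numbers $3a_i$ are integers, congruent to each other modulo $3$. Hence $J:=\frac32\sum a_i^+\ge1$. The function
\[
u:=|W|^{-2J}\prod_iW_i^{3a_i^+/2}\,\overline{W}_i^{\,3a_i^-/2}
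\]
is single valued and nowhere zero on $\T$, and it transforms by the given character. The product is locally a harmonic function of $W$, of bidegree $(J,J)$. So $u$ is an eigenfunction with eigenvalue $\frac23\cdot4\pi J(J+2)\ge8\pi$.

Writing $f=gu$ with $g$ invariant, we get $E(f)\ge8\pi\int|f|^2\om^2$ for compactly supported $f$ with this character. The toric boundary of $\PP^2$ has zero capacity, so there are invariant cut-off functions tending to $1$ with energy tending to $0$. Truncating $|f|$ and using these, we remove the restriction on the support. This proves \eqref{cubic}.

Three families of parallel lines cut $\R^2$ into translates of $P$ and $-P$. Translating $P$ adds a pluriharmonic function to $\psi$, and $-P$ corresponds to inverting the coordinates. For $n=3$ we use the products of these triangles with unit intervals, with $\om_{FS}$ on the extra factor. For $n=4$ we use products of two triangles. The Poincar\'e inequality \eqref{cubic} passes to products with the same constant.

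In each case we have an arrangement whose chambers carry a potential with $m_1\ge8\pi V_0$, where the volume $V_0$ is $3$, $9$, $54$ for $n=2,3,4$. The number $k$ of chambers contained in $d\Delta$ is asymptotic to $d^n/V_0$. Lemma \ref{toric} gives $d^{n-1}M_k(\PP^n,H)\ge8\pi V_0k$. Hence $c_n\ge8\pi V_0^{1/n}$. It remains to note that $2\cdot3^{1/2}>3$, $2\cdot9^{1/3}>4$ and $2\cdot54^{1/4}>5$.
\end{proof}

\begin{say}
The hypothesis that $X$ is ruled was used only in Lemma \ref{degeneration}. It cannot be dropped there, because every component of a degeneration of $\PP^n$ is ruled. A proof of the Weyl law for the remaining manifolds would require a way to localize K\"ahler potentials that are not uniformly bounded.
\end{say}

\end{document}
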